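# Large N vector models at next to leading order, uniformly in the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gaussian theory of bilocal excitations gives the order $N^0$ term in the energy density of the lattice $O(N)$ model, with an error independent of the volume. The result holds in the symmetric phase, at the critical point and in the symmetry-broken phase, at zero and finite temperature. The error is $O(N^{-1/4})$ throughout. At the quantum critical point it improves to $O(N^{-1/2})$ in $2+1$ dimensions and $O(N^{-1}\log^2N)$ in $3+1$ dimensions. We also obtain the correlator of $\phi^2$, and the order $N^0$ free energy of classical fixed-length spins at every temperature. Finally, we show that in the massive phase the condensate of species, about which the Hamiltonian expansion is built, is complete only when the volume is $o(N)$ and is empty in the thermodynamic limit.

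## 1 Introduction

The $1/N$ expansion of a vector model is derived with the number of lattice sites $V$ held fixed. It is then used at infinite volume, often where there is no mass gap. Whether these two limits can be exchanged is a separate question from how to compute the coefficients.

The question is particularly visible in the Hamiltonian treatment of Barberena [1], which builds on Maslov and Shvedov [2]. There the $N$ species condense into one single-species state $|F\rangle$. A formal expansion in the depletion then gives a quadratic Hamiltonian for bilocal fields, and from it the next to leading order (NLO) energy and correlators. The depletion is extensive, however, so this derivation requires $V\ll N$.

Rigorous results are available in several regimes. Angelescu, Verbeure and Zagrebnov [3] proved the full expansion for the quantum anharmonic crystal at fixed volume. Kupiainen proved volume-uniform expansions for classical spins above the spherical critical temperature [4], and for the pressure of the massive two-dimensional field theory [5]. Shen, Zhu and Zhu [6] found the fluctuations of $\phi^2$ on a fixed two-dimensional torus in a perturbative regime. Delgadino and Smith [7] established the leading order on the plane, where the limit is massive.

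At and below the critical temperature, the best volume-uniform free energy estimate we know is that of Jiang, Hou and Li [8] for classical spins, which sharpens that of Shcherbina [9]. It bounds the correction to the leading free energy per site by a constant, but does not determine it.

In this paper we obtain (i) the value of this correction, with volume-uniform errors in all phases, for the quantum model of Ref. [1] and for classical spins, (ii) the $\phi^2$ correlator of the quantum model in all phases, and (iii) the volume at which the condensate disappears. The NLO coefficients themselves are known from formal calculations [1,10]. What is new in (i) and (ii) is their validity when there is no gap and $V$ is arbitrary.

The material is arranged as follows.

- **Section 2** states the main result, reduces it to three inequalities and treats correlators.
- **Section 3** computes the condensate occupation of $O(N)$ invariant states and applies it to the ground state.
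- **Section 4** treats spins of fixed length.
- **Appendix A** proves the three inequalities.

## 2 O(N) model

On a periodic lattice of $V=L^d$ sites, with $N$-component canonical pairs $\phi_r,p_r$, let

$$H=\sum_r\Big[\tfrac12|p_r|^2+\tfrac12\sum_{j=1}^d|\phi_{r+e_j}-\phi_r|^2+\tfrac12\tilde J|\phi_r|^2+\frac\lambda N|\phi_r|^4\Big].\tag{2.1}$$

We take $\lambda>0$, $\tilde J\in\mathbb R$, $N\ge2$ and temperature $0\le T\le1$. Unless stated otherwise, constants $c$ depend only on $d$, $\lambda$ and an upper bound for $|\tilde J|$. They never depend on $N$, $L$ or $T$.

### 2.1 Leading order (LO)

With $\omega_k^2=m^2+4\sum_j\sin^2(k_j/2)$, the gap equation is

$$m^2=\tilde J+4\lambda\sigma,\qquad \sigma=\frac1V\sum_k\frac{\coth(\omega_k/2T)}{2\omega_k}.\tag{2.2}$$

By monotonicity it has exactly one solution $m>0$ in finite volume. If $m\ge1$ then $\sigma\le2$, and otherwise $\sigma\le(1+|\tilde J|)/4\lambda$. Hence $\sigma$, $\omega_k$ and $1/\sigma$ are all at most $c$. For $d\ge2$ and $T=0$, the large $N$ critical coupling is $\tilde J_c=-2\lambda\int d^dk\,(2\pi)^{-d}\omega_k^{-1}|_{m=0}$.

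Define $Q_r=(|\phi_r|^2-N\sigma)/\sqrt N$. Completing the square gives the exact identity

$$H=N\Big(\tfrac12\sum_k\omega_k-\lambda V\sigma^2\Big)+H_0+U,\qquad H_0=\sum_{k,\alpha}\omega_ka_{k\alpha}^\dagger a_{k\alpha},\qquad U=\lambda\sum_rQ_r^2.\tag{2.3}$$

The vacuum of $H_0$ is the condensate $|F\rangle^{\otimes N}$. Dropping $U$ leaves the free energy density $Nf_0$, where

$$f_0=\frac TV\sum_k\log\Big(2\sinh\frac{\omega_k}{2T}\Big)-\lambda\sigma^2 .$$

### 2.2 Next to leading order (NLO)

Write $p=(\Omega,P)$ and $\int_p=\frac TV\sum_P\sum_{\Omega\in2\pi T\mathbb Z}$. At $T=0$ the frequency sum becomes $\int d\Omega/2\pi$. With $\hat C(p)=(\Omega^2+\omega_P^2)^{-1}$, set

$$\Pi(p)=\int_q\hat C(q)\hat C(p-q),\qquad f_1=\frac12\int_p\log\big[1+4\lambda\Pi(p)\big].\tag{2.4}$$

At $T=0$,

$$4\lambda\Pi=\frac{2\lambda}V\sum_k\frac{\omega_k^{-1}+\omega_{P-k}^{-1}}{(\omega_k+\omega_{P-k})^2+\Omega^2}.\tag{2.5}$$

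This is the function $B(-\Omega^2,P)$ of Ref. [1], and $Vf_1$ is the zero-point energy of the bilocal oscillators found there. In the broken phase $1/(2mV)$ tends to $\rho_0=(\tilde J_c-\tilde J)/4\lambda$, and the terms $k=0,P$ contribute $2\rho_0/(\Omega^2+\omega_P^2)$ to $\Pi$.

Let $f=-(T/V)\log\operatorname{Tr}e^{-H/T}$, which at $T=0$ is the ground state energy per site.

**Theorem 1.** *The remainder $\mathcal R=|f-Nf_0-f_1|$ satisfies the following bounds.*

*(a) For all $L$, $T$ and $\tilde J$, $\ \mathcal R\le cN^{-1/4}$.*

*(b) For all $L$, $T$ and $\tilde J$, $\ \mathcal R\le c(1+m^{-4})/N$.*

*(c) For $T=0$ and $\tilde J\ge\tilde J_c$, including equality,*

$$\limsup_{L\to\infty}\mathcal R\le c\begin{cases}N^{-1/2},&d=2,\\ N^{-1}\log^2N,&d=3,\\ N^{-1},&d\ge4.\end{cases}$$

Part (b) is the counterpart of the massive results of Refs. [4,5]. Parts (a) and (c) need no gap. Since (a) is uniform for bounded $\tilde J$, it also covers couplings tuned with $N$.

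### 2.3 Fast and slow fields

Take $T>0$ and discretize imaginary time with step $a$. This gives a finite torus $\Lambda$ with measure $a\sum_x$ and total measure $|\Lambda|=V/T$. Inner products and kernels refer to this measure. The operator $-\Delta$ has symbol $\varepsilon(p)=\sum_{j=0}^d2w_j(1-\cos p_j)$, with $w_0=a^{-2}$ and all other $w_j=1$.

Let $C=(-\Delta+m^2)^{-1}$ and $\sigma=C(0)$, and let $\mathbb E$ average over $N$ independent Gaussian fields of covariance $C$. We write $X\circ Y$ for the pointwise product of kernels, and $\operatorname{tr}=|\Lambda|^{-1}\operatorname{Tr}$. For a convolution operator, $\operatorname{tr}X=X(0)$.

To treat correlators as well, we replace $\lambda$ by any real symmetric convolution operator $W$ with $\lambda/2\le W\le2\lambda$. Define

$$\mathcal F=-\frac1{|\Lambda|}\log\mathbb E\,e^{-(Q,WQ)},\qquad \Phi(X)=\frac1{2|\Lambda|}\log\det(1+2WX),\qquad\Phi_*=\Phi(2C\circ C).$$

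The value $\Phi_*$ is what $\mathcal F$ would be if $Q$ were Gaussian.

For $0\le\mu\le1$, split each species as $\phi=\chi+\eta$. The independent fast and slow parts have covariances

$$G=(-\Delta+M^2)^{-1},\qquad S=C-G=\mu^2CG,\qquad M^2=m^2+\mu^2 .$$

Put $g=G(0)$, $s=S(0)$ and $b=\operatorname{tr}G^2\le\sigma/M^2$. Appendix A proves the following inequalities, with $c$ depending only on $\lambda$ and an upper bound for $\sigma$:

$$\mathcal F-\Phi_*\le c\big[\mu^2+(1+b)^2/N\big],\tag{2.6}$$

$$\mathcal F-\Phi_*\ge-c\big[s+(1+b)/N\big],\tag{2.7}$$

$$\mathcal F-\Phi_*\ge-cN^{-1/4}.\tag{2.8}$$

They hold for every $m>0$ and all positive weights $w_j$.

*Proof of Theorem 1.* Fix $m$ by $m^2=\tilde J+4\lambda C(0)$. Completing the square as in (2.3), the Trotter approximation to $f$ equals the discretized $Nf_0$ plus $\mathcal F$ at $W=\lambda$. Let $a\to0$ at fixed $N,L,T$. The propagators are dominated by a multiple of $(1+\Omega^2)^{-1}$, so $m$ tends to the solution of (2.2) and $\Phi_*\to f_1$. We may then let $T\to0$. The inequalities survive both limits.

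For (a), use (2.8), and (2.6) with $\mu=N^{-1/6}$. For (b), use (2.6) and (2.7) with $\mu=0$, so that $s=0$.

For (c), consider a limit point of $m$ as $L\to\infty$. If it is positive, the sum in (2.2) tends to the corresponding integral. If it is zero, then $\sigma\to-\tilde J/4\lambda$ and Fatou's lemma forces $\tilde J=\tilde J_c$, so the same conclusion holds. Therefore

$$s\to\int\frac{d^dk}{2(2\pi)^d}\Big[\frac1{\omega_k}-\frac1{\sqrt{\omega_k^2+\mu^2}}\Big],\qquad b\to\int\frac{d^dk}{4(2\pi)^d}\frac1{(\omega_k^2+\mu^2)^{3/2}}.$$

Both integrals are largest at $m=0$. Their orders are $(\mu,\mu^{-1})$ for $d=2$, $(\mu^2\log\frac2\mu,\log\frac2\mu)$ for $d=3$, and $(\mu^2,1)$ for $d\ge4$. Take $\mu=N^{-1/2}$ in (2.7). In (2.6), take $\mu=N^{-1/4}$ for $d=2$ and $\mu=N^{-1/2}$ otherwise. ∎

### 2.4 Correlators

Let $\mathcal E$ be the smallest applicable bound in Theorem 1. In the Gibbs state or ground state, and uniformly in the separation $r$,

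$$\Big|\langle Q_0Q_r\rangle-\int_p\frac{2\Pi(p)\,e^{iP\cdot r}}{1+4\lambda\Pi(p)}\Big|\le c\sqrt{\mathcal E}.\tag{2.9}$$

In case (c) the left side is understood with $\limsup_{L\to\infty}$.

To prove this, choose $\hat W=\lambda(1+t\cos P\cdot r)$ with $|t|\le\frac12$. Then $\mathcal F(t)$ is concave and $\mathcal F'(0)=\lambda\langle Q_0Q_r\rangle$. Also $\Phi_*'(0)$ is $\lambda$ times the integral in (2.9), and $|\Phi_*''|\le\lambda\int_p\Pi=\lambda\sigma^2$. The bounds (2.6)–(2.8) hold for every such $t$. Comparing secants on both sides of zero gives

$$|\mathcal F'(0)-\Phi_*'(0)|\le c(\mathcal E/t+t)$$

in the limits used above. Now take $t=\min(\frac12,\sqrt{\mathcal E})$.

For $r\neq0$ the integral equals $-(2\lambda)^{-1}\int_pe^{iP\cdot r}/(1+4\lambda\Pi)$, which is the resolvent formula of Ref. [1]. That formula therefore holds in every phase, even when $V\to\infty$ is taken first.

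## 3 O(N) invariance and the condensate

The condensate fraction $n_F=\langle F^\dagger F\rangle/N$ of Ref. [1] is the probability that species 1 is in the state $|F\rangle$. Let $\mathcal N=\sum_{k,\alpha}a^\dagger_{k\alpha}a_{k\alpha}$ count the oscillator quanta.

### 3.1 O(N) invariant states

An invariant state has only components with even $\mathcal N$. The component with $\mathcal N=2l$ can be written as $\psi=\sum_\pi\psi_\pi\otimes\delta_\pi$. Here $\pi$ runs over pairings of the $2l$ quanta, $\delta_\pi$ contracts their species indices, and $\psi_\pi$ depends on their momenta. Then

$$\|\psi\|^2=\sum_{\pi,\pi'}\langle\psi_\pi,\psi_{\pi'}\rangle\,N^{\mathrm{loops}(\pi,\pi')}.$$

Projecting species 1 onto $|F\rangle$ restricts every species index to $2,\dots,N$. It therefore replaces $N$ by $N-1$ in this sum.

We use a result of Collins and Matsumoto [11], in the form given by Zinn-Justin [12]. The matrix $N^{\mathrm{loops}}$ has orthogonal eigenspaces that are independent of $N$ and are labeled by Young diagrams $\kappa$ with $l$ boxes. Its eigenvalues are $\prod_{(i,j)\in\kappa}(N+2j-i-1)$, where $i$ is the row of a box and $j$ its column.

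Diagrams with more than $N$ rows contribute to neither norm. On the other eigenspaces, the ratio of the two squared norms is exactly

$$n_F(\kappa)=\prod_{(i,j)\in\kappa}\Big(1-\frac1{N+2j-i-1}\Big).\tag{3.1}$$

For a single row this is the one-oscillator formula of Ref. [1]. Reading any diagram row by row, its $t$-th box has $2j-i-1\le2(t-1)$. Hence

$$n_F(\kappa)\le\exp\Big[-\sum_{t=0}^{l-1}\frac1{N+2t}\Big]\le\Big(1+\frac{2l}N\Big)^{-1/2}.$$

The projection commutes with $\mathcal N$, so every invariant state obeys

$$n_F\le\big\langle(1+\mathcal N/N)^{-1/2}\big\rangle.\tag{3.2}$$

### 3.2 Ground state

The ground state $\psi$ is unique and positive, and hence $O(N)$ invariant. In this subsection $T=0$ and $m\ge m_0>0$, and constants may also depend on $m_0$.

**Theorem 2.** *There are $\delta>0$, $c$ and $N_0$ such that, for all $N\ge N_0$ and all $V$,*

$$1-\frac{cV}N\le n_F\le\Big(1+\frac{\delta V}N\Big)^{-1/2}+\frac cV .$$

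*Thus, as $N\to\infty$, $n_F\to1$ if and only if $V/N\to0$. If $V/N\to\infty$, then $n_F\to0$.*

*Proof.* Using $|F\rangle^{\otimes N}$ as a trial state in (2.3) gives $m\langle\mathcal N\rangle\le2\lambda\sigma^2V$. Since $1-n_F\le\langle\mathcal N\rangle/N$, the lower bound follows. By (3.2), the upper bound follows once we show that $\mathcal N\le\delta V$ has probability at most $c/V$.

First, $2\lambda\sigma^2-f_1=\frac12\int_p[4\lambda\Pi-\log(1+4\lambda\Pi)]$. By (2.5), $\Pi\ge1/c$ for $|\Omega|\le1$, so this difference is at least some $3\delta_0>0$. By Theorem 1(b), for large $N$ the lowest eigenvalue $E'$ of $H_0+U$ is at most $(2\lambda\sigma^2-2\delta_0)V$.

Next, write $\phi_r=\sqrt\sigma(A_r+A_r^\dagger)$, where $A_r$ is a vector of normalized annihilation operators, and let $n_r=A_r^\dagger\cdot A_r$. Then

$$Q_r=\frac\sigma{\sqrt N}\big(A_r\cdot A_r+A_r^\dagger\cdot A_r^\dagger+2n_r\big),\qquad\sum_rn_r=\sum_{k,\alpha}\frac{a_{k\alpha}^\dagger a_{k\alpha}}{2\sigma\omega_k}\le c\mathcal N .$$

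Let $\pi_r$ project on $n_r=0$. We have $\pi_rQ_r^2\pi_r=2\sigma^2\pi_r$ and $\|Q_r^2\pi_r\|\le c$. Discarding the positive block $(1-\pi_r)Q_r^2(1-\pi_r)$ gives $\langle Q_r^2\rangle\ge2\sigma^2-c\langle n_r\rangle^{1/2}$ in any state. For small enough $\delta$, the form $H_0+U-E'$ is therefore at least $\delta_0V$ on states with $\mathcal N\le2\delta V$.

We also have $Q_r^2\le c(1+n_r)^2\le c(1+n_r)(1+\mathcal N)$. So $U\le cV^2$ on states with $\mathcal N\le2\delta V+4$.

Let $h$ equal 1 up to $\delta V$, vanish beyond $2\delta V$, and be linear in between. With $\psi_l$ the component of $\psi$ with $\mathcal N=l$, the eigenvalue equation gives

$$\langle h(\mathcal N)\psi,(H_0+U-E')h(\mathcal N)\psi\rangle=-\frac12\sum_{l,l'}[h(l)-h(l')]^2\langle\psi_l,U\psi_{l'}\rangle .$$

Only terms with $|l-l'|\le4$ and $l,l'\le2\delta V+4$ contribute. Since $U\ge0$, the Cauchy–Schwarz inequality bounds the right side by $cV^2/(\delta V)^2\le c$. The left side is at least $\delta_0V\|h(\mathcal N)\psi\|^2$. ∎

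## 4 Spins of fixed length

Now let $\Lambda$ be a torus with $a=1$ and fixed weights $w_j$. Put $R=\sqrt{N\sigma}$ and

$$Z_{\rm spin}=\int e^{-R^2(\mathbf n,-\Delta\mathbf n)/2}\prod_xd\mathbf n_x,$$

where $d\mathbf n$ is the uniform probability measure on the unit sphere. This is the model of Refs. [4,8,9] at inverse temperature $\sigma$. Define $m$ by $C(0)=\sigma$, and let $\Pi$ be the symbol of $C\circ C$.

**Theorem 3.** *As $N\to\infty$, uniformly in the volume and for $\sigma$ in compact subsets of $(0,\infty)$,*

$$-\frac{\log Z_{\rm spin}}{|\Lambda|}=\frac N2\Big[1-m^2\sigma+\int_p\log\big(\sigma[\varepsilon(p)+m^2]\big)\Big]+\frac12\int_p\log\frac{\Pi(p)}{\sigma^2}+o(1).$$

*Proof.* We integrate over radial variables, in the spirit of Refs. [8,9]. Constants in this proof are independent of $\lambda$. Since $m^2\le1/\sigma$, we have $C^{-1}\le c$ and $\Pi\ge1/c$. Also $\int_p\Pi=\sigma^2$, so $\int_p\log\Pi$ is bounded.

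Let $\rho(\xi)$ be the joint density of $\xi_x=|\phi_x|-R$ under $\mathbb E$, and write $\rho(0)=e^{-|\Lambda|\mathcal P}$. Set

$$\ell_x=\frac{N-1}R-R\,\mathbf n_x\cdot(C^{-1}\mathbf n)_x,\qquad |\ell_x|\le cR.$$

In polar coordinates, with $\langle\cdot\rangle$ the average in the spin model,

$$e^{-c\|\xi\|^2}\langle e^{(\ell,\xi)}\rangle\le\rho(\xi)/\rho(0)\le\langle e^{(\ell,\xi)}\rangle.\tag{4.1}$$

The right inequality uses $\log(1+u)\le u$. The left one holds when all $|\xi_x|\le R/2$, and uses $\log(1+u)\ge u-u^2$.

Integrate the left inequality over $\xi_x\in\operatorname{sgn}(\ell_x)\,[2\kappa|\ell_x|,\,2\kappa|\ell_x|+1]$, with $\kappa>0$ small and fixed. Since $\rho$ is normalized, this gives $\rho(0)\langle e^{\kappa\|\ell\|^2}\rangle\le c^{|\Lambda|}$ for large $N$.

The function $Q(\xi)=\xi(2R+\xi)/\sqrt N$ satisfies $\sqrt\sigma|\xi|\le|Q(\xi)|\le Q(|\xi|)$. In particular $\ell\xi\le\ell^2/(4\sigma\sqrt\lambda)+\sqrt\lambda\,Q^2$. Take $W=\lambda$ large and $t=(4\sigma\kappa\sqrt\lambda)^{-1}<1$. Integrating (4.1) against $e^{-\lambda\|Q\|^2}$ gives

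$$e^{-\mathcal P}\int_{-R/2}^{R/2}e^{-c\xi^2-\lambda Q(|\xi|)^2}d\xi\;\le\;e^{-\mathcal F}\;\le\;c^te^{-(1-t)\mathcal P}\int_{-R}^\infty e^{-(\lambda-\sqrt\lambda)Q(\xi)^2}d\xi .$$

We used $\cosh\ge1$ on the left and Jensen's inequality on the right.

As $N\to\infty$ and then $\lambda\to\infty$, both integrals are asymptotic to $\sqrt{\pi/4\lambda\sigma}$. By (2.6) and (2.8), $\mathcal F-\Phi_*\to0$ uniformly in the first limit. Hence $\mathcal P=\frac12\int_p\log(\pi\Pi/\sigma)+o(1)$. Finally,

$$\rho(0)=\big[\mathcal A\,(2\pi)^{-N/2}e^{-Nm^2\sigma/2}\big]^{|\Lambda|}(\det C)^{-N/2}Z_{\rm spin},$$

where $\mathcal A$ is the area of the sphere of radius $R$. Stirling's formula gives $\mathcal A\sim(2\pi e\sigma)^{N/2}(\pi\sigma)^{-1/2}$, and the claim follows. ∎

## 5 Summary and conclusions

The NLO energy and the $\phi^2$ correlator of the Hamiltonian large $N$ expansion are correct uniformly in the volume and across the phase transition. The small depletion used to derive them holds, in the massive phase, only for $V\ll N$. The formulas survive beyond that range because they depend only on $Q$ being nearly Gaussian locally.

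Our results concern $\lambda>0$ and a fixed spatial lattice spacing. We do not claim that the gapless error exponents are optimal, and the bounds do not determine critical exponents at finite $N$. Theorem 2 concerns the occupation of $|F\rangle$ and makes no statement about other single-species states.

## Appendix A: Bounds on the free energy

On operators $X\ge0$, the function $\Phi$ is increasing and concave, with $\Phi(0)=0$. Its differential is $\frac12\operatorname{tr}(K_X\,dX)$, where

$$K_X=[(2W)^{-1}+X]^{-1}\le4\lambda .$$

Thus $|\Phi(X)-\Phi(Y)|\le2\lambda\operatorname{tr}|X-Y|$ and $0\le\Phi_*\le4\lambda\sigma^2$. By Jensen's inequality, also $0\le\mathcal F\le4\lambda\sigma^2$. We set $\Gamma=2G\circ G+4G\circ S$, so that $2C\circ C=\Gamma+2S\circ S$.

### A.1 Infrared estimates

Let $\mu>0$ and $\theta_0=-\Delta S(0)/s$. From $(-\Delta+m^2)S=\mu^2G$ we get $s(\theta_0+m^2)=\mu^2g$. Both $s\theta_0$ and $sM^2$ are therefore at most $\sigma\mu^2$.

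For $\theta\ge\theta_0$, put $\mathcal L_\theta=-\Delta+M^2+\theta$. We use the elementary inequality

$$1-uv\le(1-u)+(1-v)\qquad(u,v\le1).\tag{A.1}$$

It shows that the average of $\varepsilon(p-q)$ with weight $\hat S(q)/s$ is at most $\varepsilon(p)+\theta_0$. By Jensen's inequality, $G\circ S\ge s\mathcal L_\theta^{-1}$. Applying (A.1) to $G(e_j)/g$ and $S(e_j)/s$ gives

$$\operatorname{tr}[\mathcal L_\theta(S\circ S)]\le s^2(2\theta_0+M^2+\theta),\qquad\operatorname{tr}[\mathcal L_\theta(G\circ S)-s]\le gs(\theta_0+\theta).$$

Since $K_\Gamma\le\mathcal L_{\theta_0}/4s$, the first of these bounds yields

$$\operatorname{tr}[K_\Gamma(S\circ S)]\le\sigma\mu^2,\tag{A.2}$$

which is also trivially true for $\mu=0$.

For $X=2G\circ G+4s\mathcal L_\theta^{-1}$ we have $X\le2C\circ C$ and $K_X\le\mathcal L_\theta/4s$. Concavity and the two trace bounds give

$$\Phi_*-\Phi(X)\le\frac1{8s}\operatorname{tr}[\mathcal L_\theta(2C\circ C-X)]\le\sigma(\theta+\mu^2).\tag{A.3}$$

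### A.2 Upper bound: proof of (2.6)

Let $\chi_t^\alpha$, $0\le t\le1$, be independent Brownian motions with covariance $tG$. Then $\phi_t^\alpha=\eta^\alpha+\chi_t^\alpha$ has covariance $C_t=S+tG$.

We use the Boué–Dupuis variational bound [13], applied to field theory in Ref. [14]. For any adapted square-integrable drift $\dot\zeta_t$, with $\zeta=\int_0^1\dot\zeta_t\,dt$ and $\tilde Q=Q(\phi_1+\zeta)$,

$$|\Lambda|\mathcal F\le\mathbb E(\tilde Q,W\tilde Q)+\frac12\sum_\alpha\mathbb E\int_0^1(\dot\zeta_t^\alpha,G^{-1}\dot\zeta_t^\alpha)\,dt.\tag{A.4}$$

*The drift.* The field $q_t^\alpha=(\phi_t^\alpha)^2-C_t(0)$ is a martingale. Its covariance starts at $2S\circ S$ and grows at the rate $\gamma_t=4G\circ C_t$, with $\int_0^1\gamma_t\,dt=\Gamma$. Define

$$K_t=\Big[(2W)^{-1}+\int_t^1\gamma_{t'}\,dt'\Big]^{-1},\qquad u_t^\alpha=K_0q_0^\alpha+\int_0^tK_{t'}\,dq_{t'}^\alpha .$$

All these operators are convolutions and commute. We have $K_0=K_\Gamma$, $K_1=2W$ and $\dot K_t=K_t\gamma_tK_t$. Hence $u_t^\alpha$ has covariance $D_t=D_0+K_t-K_0$, where $D_0=2K_0^2(S\circ S)$. Integration by parts gives

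$$K_1^{-1}u_1^\alpha=q_1^\alpha-z^\alpha,\qquad z^\alpha=\int_0^1\gamma_tu_t^\alpha\,dt .$$

We let each species be steered only by the others:

$$\dot\zeta_t^\alpha=-\frac2N\sum_{\beta\ne\alpha}G(\phi_t^\alpha u_t^\beta),\qquad\zeta^\alpha=-\frac2N\sum_{\beta\ne\alpha}w^{\alpha\beta},\qquad w^{\alpha\beta}=\int_0^1G(\phi_t^\alpha u_t^\beta)\,dt .$$

The second term of (A.4), divided by $|\Lambda|$, equals $\frac{N-1}{2N}\int_0^1\operatorname{tr}(\gamma_tD_t)\,dt$.

The field $h^{\alpha\beta}=4\phi_1^\alpha w^{\alpha\beta}-z^\beta$ averages to zero over either of its two species. Expanding the square in $\tilde Q$ gives $\tilde Q=Y+R_1+R_2+R_3$, where

$$Y=\frac1{\sqrt N}\sum_\beta K_1^{-1}u_1^\beta,\qquad R_1=\frac1{N^{3/2}}\sum_\beta z^\beta,$$

$$R_2=-\frac1{N^{3/2}}\sum_{\alpha\ne\beta}h^{\alpha\beta},\qquad R_3=\frac1{\sqrt N}\sum_\alpha(\zeta^\alpha)^2 .$$

*The main term.* We have $\frac d{dt}\operatorname{tr}(K_t^{-1}D_t)=\operatorname{tr}(\gamma_tK_t)-\operatorname{tr}(\gamma_tD_t)$ and $\frac12\int_0^1\operatorname{tr}(\gamma_tK_t)\,dt=\Phi(\Gamma)$. So $Y$ and the drift together contribute, per unit volume, at most

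$$\frac12\operatorname{tr}(K_1^{-1}D_1)+\frac12\int_0^1\operatorname{tr}(\gamma_tD_t)\,dt=\Phi(\Gamma)+\operatorname{tr}[K_\Gamma(S\circ S)]\le\Phi_*+\sigma\mu^2.\tag{A.5}$$

*The remainders.* Let $\|\cdot\|_p$ be the $L^p$ norm of a random field at one point. By (A.5), $\|u_1^\alpha\|_2\le c$, and hence $\|z^\alpha\|_2\le c$. Moreover,

$$\|w^{\alpha\beta}\|_2^2\le\sup_t\operatorname{tr}[G^2(C_t\circ D_t)].$$

The part $K_t-K_0\le4\lambda$ of $D_t$ contributes at most $4\lambda\sigma b$. For the part $D_0$, we use $\gamma_t\le2K_0^{-1}$ and (A.2):

$$\operatorname{tr}[G^2(C_t\circ D_0)]\le\frac{\operatorname{tr}(\gamma_tD_0)}{4M^2}\le\frac{\sigma\mu^2}{M^2}\le\sigma .$$

With $b'=1+b$, we thus have $\|w^{\alpha\beta}\|_2^2\le cb'$. By orthogonality, $\|\zeta^\alpha\|_2^2\le cb'/N$. These fields are polynomials of degree three in Gaussian variables, so hypercontractivity [15] gives the same bounds in $L^4$. The $h^{\alpha\beta}$ are orthogonal for different unordered pairs of species. It follows that

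$$\|R_1\|_2\le c/N,\qquad\|R_2\|_2^2\le cb'/N,\qquad\|R_3\|_2^2\le cb'^2/N .$$

It remains to bound the cross terms with $Y$. The one with $R_1$ is $O(1/N)$, and the one with $R_2$ vanishes. The one with $R_3$ is a constant times

$$N^{-3}\sum\mathbb E\big[u_1^\kappa w^{\alpha\beta}w^{\alpha\beta'}\big].$$

A term of this sum vanishes unless $\beta=\beta'$ and $\kappa\in\{\alpha,\beta\}$. At most $2N^2$ terms remain, each bounded by $cb'$. Together with (A.5), this proves (2.6). ∎

### A.3 Lower bound: integrating out the fast field

Let $\nu$ be the law of $(\eta,\chi)$ weighted by $e^{-(Q,WQ)}$, and let $Z(\eta)=\mathbb E_\chi e^{-(Q,WQ)}$. The $\eta$ marginal of $\nu$ has nonnegative entropy relative to the free law, so $|\Lambda|\mathcal F\ge-\mathbb E_\nu\log Z(\eta)$.

Introduce the usual auxiliary Gaussian field $\tau$ [4,10], with covariance $2W$. Then

$$Z(\eta)\le\mathbb E_\tau\prod_\alpha|\varphi_\alpha|,\qquad\varphi_\alpha=\mathbb E_\chi\, e^{i(\tau,(\eta^\alpha+\chi)^2)/\sqrt N}.$$

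Let $n=\lfloor N/2\rfloor$. Apply the Cauchy–Schwarz inequality to two groups of $n$ species, using $|\varphi_\alpha|\le1$ for any species left over. By the permutation symmetry of $\nu$,

$$|\Lambda|\mathcal F\ge-\mathbb E_\nu\log Z_1(\eta),\qquad Z_1(\eta)=\mathbb E_\tau\prod_{\alpha\le n}|\varphi_\alpha|^2.\tag{A.6}$$

Set $A=2N^{-1/2}G^{1/2}\tau G^{1/2}$ and $j_\alpha=2N^{-1/2}G^{1/2}(\tau\eta^\alpha)$. Write $|\varphi_\alpha|^2$ using two copies of $\chi$ and integrate over their difference. With $\xi$ a standard Gaussian vector, this gives

$$|\varphi_\alpha|^2=\mathbb E_\xi\,e^{-\|A\xi+\sqrt2j_\alpha\|^2/2}=\det(1+A^2)^{-1/2}\,e^{-(j_\alpha,(1+A^2)^{-1}j_\alpha)}.\tag{A.7}$$

Let $\tilde\nu$ be the law of $\tau$ weighted by $\prod_{\alpha\le n}|\varphi_\alpha|^2$. For each $\xi$, the norm in (A.7) is a nonnegative quadratic form in $\tau$. Therefore $\tilde\nu$ is a mixture of centered Gaussians, each with covariance $\Sigma\le4\lambda$. This is what controls the errors in any volume.

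By (A.7), the weight is at most $e^{-I_2+I_4}$, where

$$I_2=\frac n2\operatorname{Tr}A^2+\sum_{\alpha\le n}\|j_\alpha\|^2,\qquad I_4=\frac n4\operatorname{Tr}A^4+\sum_{\alpha\le n}\|Aj_\alpha\|^2 .$$

Here $I_2=\frac nN(\tau,X_\eta\tau)$, with

$$X_\eta=2G\circ G+\frac4n\,G\circ\sum_{\alpha\le n}\eta^\alpha\otimes\eta^\alpha .$$

Thus $\mathbb E_\tau e^{-I_2}\ge Z_1\,\mathbb E_{\tilde\nu}e^{-I_4}$. Jensen's inequality and the concavity of $\Phi$ give

$$-\log Z_1(\eta)\ge(1-1/N)\,|\Lambda|\,\Phi(X_\eta)-\mathbb E_{\tilde\nu}I_4.\tag{A.8}$$

We bound $I_4$ in each Gaussian component of $\tilde\nu$. Since $\operatorname{Tr}(G\tau)^4$ is convex in $\tau$, its mean is largest for $\Sigma=4\lambda$. Wick's theorem then bounds it by $3(4\lambda g)^2b|\Lambda|$.

For the other term, write $\Sigma=\sum_i\tau_i\otimes\tau_i$ and $y_{ij}=G^{1/2}\tau_iG\tau_j\eta^\alpha$. The Schur product theorem gives $\sum_i\tau_iG\tau_i=\Sigma\circ G\le4\lambda g$. By Wick's theorem,

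$$\mathbb E\|G^{1/2}\tau G\tau\eta^\alpha\|^2\le\Big\|\sum_iy_{ii}\Big\|^2+2\sum_{i,j}\|y_{ij}\|^2\le3(4\lambda g)^2M^{-2}\|\eta^\alpha\|^2 .$$

Altogether,

$$\mathbb E_{\tilde\nu}I_4\le\frac{cb|\Lambda|}N+\frac{c\|\eta\|^2}{M^2N^2}.\tag{A.9}$$

By (A.7), $Z_1(\eta)\le Z_1(0)$. Apply (A.8) and (A.9) at $\eta=0$, and use $\Phi_*-\Phi(2G\circ G)\le4\lambda(\sigma^2-g^2)\le cs$. This proves (2.7). ∎

### A.4 Lower bound: keeping the slow field

To prove (2.8), take $\mu=N^{-1/4}$. If $s\le\mu$, then (2.7) suffices, so assume $s>\mu$. We will show that under $\nu$ the slow field has nearly constant length and slowly varying direction. Let $\|\cdot\|_\nu$ denote the root mean square over both the randomness and $x\in\Lambda$.

The quantity $|\Lambda|\mathcal F$ is the sum of $\mathbb E_\nu(Q,WQ)$ and the entropy of $\nu$ relative to the free law. Hence $\|Q\|_\nu^2\le8\sigma^2$, and that entropy is at most $c|\Lambda|$.

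As in Ref. [7], we combine the entropy bound with Talagrand's inequality [16]. It says that a law with entropy $\mathrm{Ent}$ relative to a Gaussian of covariance $\Sigma$ can be coupled to that Gaussian so that $\mathbb E(X-X_0,\Sigma^{-1}(X-X_0))\le2\,\mathrm{Ent}$.

*Length.* Apply this conditionally on $\eta$. We obtain a free field $\chi_0$, independent of $\eta$, with $\|\chi-\chi_0\|_\nu\le c/\mu$. Since $\big||\phi|-\sqrt{N\sigma}\big|\le|Q|/\sqrt\sigma$,

$$\big\||\eta+\chi_0|-\sqrt{N\sigma}\big\|_\nu\le c/\mu .$$

Given $\eta$, the variable $|\eta+\chi_0|^2$ has mean $|\eta|^2+Ng$ and variance at most $4g$ times that mean. So $|\eta+\chi_0|$ differs from $(|\eta|^2+Ng)^{1/2}$ by at most $2\sqrt g$ in $\|\cdot\|_\nu$. With $y=|\eta|^2/N$, we conclude that

$$\|\sqrt{y+g}-\sqrt\sigma\|_\nu\le\frac c{\mu\sqrt N}=c\mu .$$

In particular $\mathbb E_\nu y\le c$, so (A.9) costs at most $cN^{-1/2}$ per unit volume. We also have

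$$\sqrt s\,|\sqrt y-\sqrt s|\le2\sqrt\sigma\,|\sqrt{y+g}-\sqrt\sigma|,$$

because $\sqrt s(\sqrt{y+g}+\sqrt\sigma)\le2\sqrt\sigma(\sqrt y+\sqrt s)$.

Set $v=(\eta^1,\dots,\eta^n)/\sqrt{ns}$. By $O(N)$ invariance, at each point $|v|^2=\varrho\,y/s$, where $\varrho$ is independent of $y$ and $n\varrho/N$ has the Beta$(\frac n2,\frac{N-n}2)$ law. So $\varrho$ has mean 1 and variance at most $2/n$. Combining these facts,

$$s\,\big\||v|-1\big\|_\nu\le c\mu.\tag{A.10}$$

Since $s>\mu$, this also gives $\|v\|_\nu\le c$.

Define the unit vector

$$\bar v=\frac{(2v,\,1-|v|^2)}{1+|v|^2}\in\mathbb R^{n+1}.$$

The map $v\mapsto\bar v$ is 2-Lipschitz, and $|\bar v-(v,0)|\le\sqrt2\,\big||v|-1\big|$. Regard $v$ and $\bar v$ as multiplication operators from scalar to vector fields, so that $X_\eta=2G\circ G+4s\,v^*Gv$. The Cauchy–Schwarz inequality for Hilbert–Schmidt norms and (A.10) give

$$s\,\mathbb E_\nu\operatorname{tr}|v^*Gv-\bar v^*G\bar v|\le sg\,\|v-\bar v\|_\nu\,(\|v\|_\nu+1)\le c\mu .$$

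We may therefore replace $v$ by $\bar v$ in $\mathbb E_\nu\Phi(X_\eta)$ at a cost $c\mu$.

*Direction.* Since $\bar v$ is an isometry, $\bar v^*G\bar v\ge(\bar v^*G^{-1}\bar v)^{-1}$. The map $X\mapsto\Phi(2G\circ G+4sX^{-1})$ is convex on positive operators. Indeed, up to a constant it equals $\frac12\operatorname{tr}\log(1+\tilde X^{-1})$, where $\tilde X=K^{-1/2}XK^{-1/2}/4s$ and $K=K_{2G\circ G}$, and $\log(1+1/x)$ is a convex function. By Jensen's inequality,

$$\mathbb E_\nu\Phi(X_\eta)\ge\Phi\big(2G\circ G+4s\,[\mathbb E_\nu\,\bar v^*G^{-1}\bar v]^{-1}\big)-c\mu.\tag{A.11}$$

Let $c_j=\mathbb E_\nu\,\bar v(0)\cdot\bar v(e_j)$. By translation invariance, the averaged operator in (A.11) has symbol $M^2+\sum_j2w_j(1-c_j\cos p_j)$. By (A.1), it is at most $-\Delta+M^2+\theta_1$, where

$$\theta_1=\sum_jw_j\,\mathbb E_\nu|\bar v(e_j)-\bar v(0)|^2\le\frac4{Ns|\Lambda|}\,\mathbb E_\nu(\eta,-\Delta\eta).$$

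Now apply Talagrand's inequality to the marginal of $\eta$, using $-\Delta\le S^{-1}$. This gives $\mathbb E_\nu(\eta,-\Delta\eta)\le(2Ns\theta_0+c)|\Lambda|$. Since $\theta_0\le\sigma\mu^2/s\le\sigma\mu$, we obtain $\theta_1\le c\mu$.

Using (A.3) with $\theta=\max(\theta_0,\theta_1)$, the right side of (A.11) is at least $\Phi_*-c\mu$. Together with (A.6), (A.8) and (A.9), this proves (2.8). ∎
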